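\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\BG}{\mathbb B_3}
\newcommand{\FG}{\mathfrak F}
\newcommand{\AM}{\mathrm A}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\sminus}{\smallsetminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\id}{\mathrm{id}}

\title[The exceptional roots of the Alexander polynomial]
{The exceptional roots of the Alexander polynomial of a trigonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
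We give a short proof of Degtyarev's theorem on the roots $\xi$,
$\ord(-\xi)\ge7$, of the Alexander polynomial of a non-isotrivial trigonal
curve, in any characteristic. The realization by proper curves is included.
No computer is used.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{D1,D2}, Degtyarev showed that the Alexander polynomial of a
non-isotrivial trigonal curve, over $\Q$ or over a finite field, has only
finitely many possible roots~$\xi$ with $\ord(-\xi)\ge7$, and he listed them.
The list was obtained by a long machine computation. Here we derive it by
hand, from the factorizations of a few integers not exceeding~$12$.

Apart from standard facts about braids and coverings, the only result that we
use without proof is the Zariski--van Kampen theorem.

\subsection{Principal results}
Consider a trigonal curve $C$ in a Hirzebruch surface $\Sigma_d$ (the
terminology is explained in \S\ref{s.curves}). Remove from $\Sigma_d$ the
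curve, the exceptional section~$E$, and a nonsingular fiber~$F_\infty$, and
denote by $\pi_C$ the fundamental group of what is left. The linking number
with~$C$ is an epimorphism $\deg\colon\pi_C\to\Z$. Its abelianized
kernel~$\AM_C$, on which $t$ acts as the conjugation by an element of degree
one, is a module over $\Lambda:=\Z[t,t^{-1}]$, the \emph{Alexander module}.
If $\Bbbk_p$ is the prime field of characteristic $p\ge0$, the
\emph{Alexander polynomial} $\Delta_{C,p}$ is the order of
$\AM_C\otimes\Bbbk_p$ over $\Lambda\otimes\Bbbk_p$.

Throughout the paper, $\xi\ne0$ is algebraic over $\Bbbk_p$, with minimal
polynomial~$\psi_\xi$, and
\[
k:=\Bbbk_p(\xi),\qquad N:=\ord(-\xi),\qquad M:=\ord\xi .
\]
\emph{We always assume that $7\le N\le\infty$.} In particular, $1+\xi\ne0$
and $1+\xi+\xi^2\ne0$. The field $k$ is a $\Lambda$-module via
$t\mapsto\xi$, and $\xi$ is a root of $\Delta_{C,p}$ if and only if there is a
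nonzero $\Lambda$-homomorphism $\AM_C\to k$.

\begin{table}[ht]
\caption{The exceptional roots}\label{tab.main}
\centering
$\begin{array}{crrlrr}
 &p&N&\text{Polynomials }\psi_\xi&q&M\\ \hline
*&2&7&t^3+t+1,\ \ t^3+t^2+1&8&7\\
*&2&15&t^4+t+1,\ \ t^4+t^3+1&16&15\\
*&3&8&t^2+t+2,\ \ t^2+2t+2&9&8\\
*&5&8&t^2+2,\ \ t^2+3&25&8\\
 &5&12&t^2+2t+4,\ \ t^2+3t+4&25&12\\
*&11&10&t+c,\ \ c=2,6,7,8&11&5\\
*&13&12&t+c,\ \ c=2,6,7,11&13&12\\
*&17&8&t+c,\ \ c=2,8,9,15&17&8\\
 &19&9&t+c,\ \ c=4,5,6,9,16,17&19&18\\
 &19&18&t+c,\ \ c=2,3,10,13,14,15&19&9\\
*&29&7&t+c,\ \ c=7,16,20,23,24,25&29&14\\
 &37&9&t+c,\ \ c=7,9,12,16,33,34&37&18\\
*&43&7&t+c,\ \ c=4,11,16,21,35,41&43&14
\end{array}$
\end{table}

\begin{theorem}[Degtyarev \cite{D2}]\label{th.main}
If $\xi$, with $N\ge7$, is a root of $\Delta_{C,p}$ for a non-isotrivial
trigonal curve~$C$, possibly improper or reducible, then $(p,\psi_\xi)$ is
found in Table~\ref{tab.main}. A pair in the table is realized by a proper
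non-isotrivial curve if and only if its line is marked with~$*$.
\end{theorem}

\begin{remark}[on Table~\ref{tab.main}]\label{rem.table}
Each line contains all irreducible factors modulo~$p$ of $\Phi_N(-t)$, where
$\Phi_N$ is the cyclotomic polynomial. Hence, the theorem is a statement about
the pairs $(p,N)$. The last two columns are used in the proof. They give $M$
and $q:=|k|$, which is the least power $q>1$ of~$p$ congruent to $1$
modulo~$N$.
\end{remark}

\subsection{Earlier work and the idea of the proof}
The range $N>10$ is treated in \cite{D1}, and the range $7\le N\le10$, in
\cite{D2}. The original proof has three stages. A study of planar ribbon
graphs gives $N\le26$. Then, a computation of resultants leaves a finite list
of candidates, too long to be printed. Finally, each candidate is tested by
coset enumeration. The last two stages require a computer.

We keep Degtyarev's starting point \cite{Dd,D1}: via the Burau representation,
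a root~$\xi$ gives rise to a genus zero orbit of the modular group. This
reduction and its converse are his; we include a direct proof of what we need
(Proposition~\ref{prop.reduction}). The three stages are replaced with
Lemma~\ref{lem.trans}, which states that such an orbit projects onto the
\emph{whole} projective line over~$k$. A M\"obius transformation other than
the identity has at most two fixed points, and so the Riemann--Hurwitz formula
becomes
\[
|k|=mN+1,\qquad m(N-6)=\delta\le12,
\]
with $\delta$ given explicitly by the numbers of fixed points. The table is
read off from these equations.

The use of Euler's formula and of the local monodromies goes back
to~\cite{D1}. The description of the orbits by row vectors, and their
treatment as Galois coverings of orbits in a projective line, are found in
\"U\c{c}er~\cite{U1}, whose main result concerns $\xi=-1$. His
thesis~\cite{U2} classifies the monodromy Alexander modules in general; we
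know it from its abstract only and cannot compare the methods. The
Riemann--Hurwitz count on a finite projective line is also the basis of the
enumeration of triangular modular curves by Duque-Rosero and Voight~\cite{DV},
where the group acting is identified by means of Macbeath's
classification~\cite{Mac}. We do not identify this group. From the theory of
the subgroups of $\mathit{PGL}(2,k)$ we borrow only the classical remark that
the translations form a vector space, cf.~\cite{Dickson}. Our contribution is
the counting argument in Lemma~\ref{lem.trans} and the resulting derivation of
the table.

Two questions discussed in \cite{D2} are not part of Theorem~\ref{th.main} and
are not considered here: the realization of the unmarked lines by improper
curves, and the coexistence of several roots.

\subsection{Contents of the paper}
Section~\ref{S.groups} fixes the notation for braids and for the coverings of
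the $j$-line. In Section~\ref{S.curves}, we pass from curves to orbits and
restate the result as Theorem~\ref{th.orbits}. Both theorems are proved in
Section~\ref{S.proof}.

\section{The groups $\BG$ and $\Gamma$}\label{S.groups}

All the material in this section is classical.

\subsection{The braid group}
The group
$\BG=\gen{\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2}$
is the fundamental group of the space $\Conf$ of three point subsets of~$\C$.
It acts on the fundamental group $\FG=\gen{\alpha_1,\alpha_2,\alpha_3}$ of the
complement of such a subset:
\[
\sigma_i\colon\quad\alpha_i\mapsto\alpha_i\alpha_{i+1}\alpha_i^{-1},\quad
\alpha_{i+1}\mapsto\alpha_i,
\]
the third generator being fixed. The action preserves the product
$\rho:=\alpha_1\alpha_2\alpha_3$ and the homomorphism $\deg\colon\FG\to\Z$,
$\alpha_i\mapsto1$. Put
\[
X:=\sigma_1\sigma_2,\qquad Y:=\sigma_1\sigma_2\sigma_1.
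\]
The \emph{full twist} $X^3=Y^2$ is the rotation of a triple through~$2\pi$. It
generates the center of~$\BG$, and the quotient by the center is the modular
group~$\Gamma$.

\subsection{The Burau representation}\label{s.Burau}
The abelianized kernel $\AM$ of $\deg\colon\FG\to\Z$ is a free
$\Lambda$-module with the basis $[\alpha_2\alpha_1^{-1}]$,
$[\alpha_3\alpha_2^{-1}]$. In this basis, the induced action of~$\BG$
(see~\cite{Burau}) is given by
\[
\sigma_1=\begin{bmatrix}-t&1\\0&1\end{bmatrix},\quad
\sigma_2=\begin{bmatrix}1&0\\t&-t\end{bmatrix},\quad
X=\begin{bmatrix}0&-t\\t&-t\end{bmatrix},\quad
Y=\begin{bmatrix}0&-t\\-t^2&0\end{bmatrix}.
\]
Let $W=k^2\sminus0$ be the set of nonzero $\Lambda$-homomorphisms $\AM\to k$,
written as rows. Braids act on~$W$ from the right, by the above matrices at
$t=\xi$. The full twist acts as the scalar~$\xi^3$. Therefore, $\Gamma$ acts
on the three sets
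\[
W/\gen{\xi^3}\longrightarrow W/\gen{\xi}\longrightarrow L:=W/k^*=\PP^1(k).
\]

\subsection{The genus of an orbit}\label{s.genus}
After a translation, a triple in $\Conf$ is the set of roots of a polynomial
$y^3+g_2y+g_3$. Its \emph{$j$-invariant} is
\[
j:=4g_2^3/(4g_2^3+27g_3^2).
\]
Over $J:=\C\sminus\{0,1\}$, the map $j$ is a principal bundle for the affine
group of~$\C$, and the fundamental group of the fiber is generated by the full
twist. This gives us an epimorphism $\pi_1(J)\to\Gamma$ such that the image
in~$\Gamma$ of a loop $\gamma$ in $j^{-1}(J)\subset\Conf$ equals that of
$j\circ\gamma$. Up to conjugation and inversion, small loops about $0$, $1$,
$\infty$ are sent to $X$, $Y$, $\sigma_1$, respectively.

Thus, a $\Gamma$-set $O$ defines a covering of~$J$. If $O$ is finite, the
covering compactifies to a Riemann surface $S_O\to\PP^1(\C)$. The components
of $S_O$ are the orbits in~$O$, and its points over $0$, $1$, $\infty$ are the
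cycles of $X$, $Y$, $\sigma_1$ in~$O$. Denoting by $c(\,\cdot\,)$ the number of
cycles, we have
\begin{equation}\label{eq.RH}
\chi(S_O)=c(\sigma_1)+c(Y)+c(X)-|O|.
\end{equation}
An orbit $O$ is said to be \emph{of genus zero} if it is finite and $S_O$ is a
sphere.

\section{Trigonal curves}\label{S.curves}

\subsection{Curves and their monodromy}\label{s.curves}
Let $\Sigma_d\to\PP^1(\C)$ be a Hirzebruch surface and $E$ its exceptional
section, $E^2=-d$. A reduced curve $C\subset\Sigma_d$ is \emph{trigonal} if it
has degree three over the base and none of its components is $E$ or a fiber.
It is \emph{proper} if $C\cap E=\varnothing$. A fiber is \emph{nonsingular} if
it meets $C\cup E$ at four points.

Identify $\Sigma_d\sminus(E\cup F_\infty)$ with $\C^2$, so that the ruling is
$(x,y)\mapsto x$. Let $U\subset\C$ be a cofinite set over which all fibers are
nonsingular. Intersecting $C$ with the fibers, we obtain a map $U\to\Conf$.
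Its composition with $j$ is a rational function~$j_C$, and $C$ is
\emph{isotrivial} if $j_C$ is constant. The image $G_C\subset\BG$ of
$\pi_1(U)$ is the \emph{monodromy group} of~$C$ in the chosen coordinates. It
does not change if finitely many points are removed from~$U$.

\subsection{The Zariski--van Kampen theorem}
We use the following form of this theorem.

\begin{theorem}[see \cite{vK,Dbook}]\label{th.vK}
For any trigonal curve~$C$, the inclusion of a nonsingular fiber induces a
degree preserving epimorphism $\varphi\colon\FG\to\pi_C$. For each
$\beta\in G_C$, the maps $\varphi\circ\beta$ and $\varphi$ differ by an inner
automorphism of~$\pi_C$. If $C$ is proper, then $\Ker\varphi$ is normally
generated by the elements $\beta(\alpha_i)\alpha_i^{-1}$, where
$\beta\in G_C$ and $i=1,2,3$.
\end{theorem}

\subsection{The Alexander module}
The next statement contains all the geometry that we need.

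\begin{proposition}[cf.\ \cite{Dd,D1}]\label{prop.reduction}
\textup{(1)} Let $\xi$ be a root of $\Delta_{C,p}$ for a non-isotrivial
trigonal curve~$C$. Then $W/\gen\xi$ contains an orbit of genus zero. If $C$
is proper, so does $W/\gen{\xi^3}$.

\textup{(2)} If $N<\infty$ and $W/\gen{\xi^3}$ contains an orbit of genus
zero, then $\xi$ is a root of $\Delta_{C,p}$ for a proper non-isotrivial
trigonal curve~$C$.
\end{proposition}

\begin{proof}
(1) Compose the epimorphism $\AM\to\AM_C$ induced by $\varphi$ with a nonzero
homomorphism $\AM_C\to k$ to get a vector $v\in W$. Inner automorphisms of
$\pi_C$ act on $\AM_C$ as powers of~$t$. Hence, by Theorem~\ref{th.vK}, the
group $G_C$ fixes the class of~$v$ in $W/\gen\xi$. If $C$ is proper, it fixes
$v$ itself, and so also its class in $W/\gen{\xi^3}$. In either case, let $O$
be the orbit of this class.

Shrink $U$ so that $j_C\colon U\to J'$ is a finite unramified covering of a
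cofinite set $J'\subset J$. Since $G_C$ has a fixed point in~$O$, the map
$j_C$ lifts to the connected covering of $J'$ defined by~$O$. A morphism of
connected coverings is onto; hence, $O$ is finite. The lift extends to a
nonconstant holomorphic map $\PP^1(\C)\to S_O$, and so $S_O$ is a sphere.

(2) Let $O$ be the orbit. Choose a coordinate $x$ on the sphere $S_O$ so that
$x=\infty$ lies over~$J$. Then the projection $S_O\to\PP^1(\C)$ has the form
$f/g$, where $f$, $g$, and $f-g$ are polynomials of degree $n:=|O|$. For a
polynomial $h\ne0$, the equation
\[
y^3-3f(f-g)h^2\,y+2f(f-g)^2h^3=0
\]
defines a proper trigonal curve $C_h\subset\Sigma_d$, where $d=n+\deg h$.
Here, $4g_2^3+27g_3^2=-108f^2(f-g)^3gh^6$ has degree~$6d$. It follows that the
fiber $x=\infty$ is nonsingular and that $j_{C_h}=f/g$ is not constant.

Let $U$ be the complement in $\C$ of the roots $b_1,\dots,b_r$ of $fg(f-g)$,
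and let $\gamma_1,\dots,\gamma_r$ be lassoes about these roots generating
$\pi_1(U)$. By construction, $j_{C_1}$ lifts to~$S_O$; hence, $G_{C_1}$ fixes
a point $v\gen{\xi^3}\in O$. In other words, the braid of $C_1$ over
$\gamma_i$ multiplies $v$ by $\xi^{-3a_i}$ for an integer~$a_i$. As $\xi$ has
finite order, we can assume that $a_i\ge0$. Take $h:=\prod(x-b_i)^{a_i}$ and
$C:=C_h$. The triples of~$C$ are those of~$C_1$ multiplied by $h(x)$, so that
the braid over $\gamma_i$ acquires $a_i$ extra full twists. Thus, $G_C$
fixes~$v$.

It remains to see that $v\colon\AM\to k$ factors through~$\AM_C$. By
Theorem~\ref{th.vK}, we have to show that $v[w]=0$ for
$w=\beta(\alpha_i)\alpha_i^{-1}$, $\beta\in G_C$. Since
$\beta(\alpha_i^3\rho^{-1})=(w\alpha_i)^3\rho^{-1}$, in $\AM$ we have
\[
(\beta-\id)[\alpha_i^3\rho^{-1}]=(1+t+t^2)[w].
\]
The left hand side is annihilated by~$v$, and $1+\xi+\xi^2\ne0$.
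\end{proof}

This reduces Theorem~\ref{th.main} to the following statement, proved in
\S\ref{s.list} and~\S\ref{s.end}.

\begin{theorem}\label{th.orbits}
The set $W/\gen\xi$ contains an orbit of genus zero if and only if $(p,N)$ is
in Table~\ref{tab.main}. The set $W/\gen{\xi^3}$ contains one if and only if
$(p,N)$ is in a line marked with~$*$.
\end{theorem}

\section{Proof of Theorems \ref{th.main} and \ref{th.orbits}}\label{S.proof}

In this section, $Z$ stands for either of the groups $\gen\xi$,
$\gen{\xi^3}$.

\subsection{The action on the projective line}
The matrices $\sigma_1$, $Y$, $X$ at $t=\xi$ have characteristic polynomials
\begin{equation}\label{eq.char}
(\lambda-1)(\lambda+\xi),\qquad\lambda^2-\xi^3,\qquad
\lambda^2+\xi\lambda+\xi^2,
\end{equation}
respectively. None of them is scalar. Hence, the fixed points of each matrix
in~$L$ are in a bijection with its distinct eigenvalues in~$k$.

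The fixed points of $\sigma_1$ are $(0:1)$ and $(1+\xi:-1)$, and those of
$\sigma_2$ are $(1:0)$ and $(\xi:-1-\xi)$. These four points are distinct,
because $\xi(1+\xi)(1+\xi+\xi^2)\ne0$. Both $\sigma_1$ and $\sigma_2$ have
eigenvalues $1$ and~$-\xi$, so that all their other cycles in~$L$ have
length~$N$. In particular, each orbit in $L$ has at least $N$ points.

Let $O\subset L$ be a nonempty finite invariant set. Denote by
$n_1,n_2,n_3\le2$ the numbers of fixed points in~$O$ of $\sigma_1$, $Y$, $X$,
respectively. The corresponding $n_1+n_2+n_3$ eigenvalues are called the
\emph{eigenvalues of~$O$}. By the above, $N<\infty$ and $|O|=n_1+mN$ for an
integer $m\ge1$. Substituting
\[
c(\sigma_1)=n_1+m,\qquad c(Y)=\tfrac12(|O|+n_2),\qquad
c(X)=\tfrac13(|O|+2n_3)
\]
in~\eqref{eq.RH}, we obtain
\begin{equation}\label{eq.Euler}
m(N-6)=5n_1+3n_2+4n_3-6\chi(S_O).
\end{equation}

\subsection{The cyclic covering}
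The eigenvalues control the passage from $L$ to $W/Z$.

\begin{lemma}\label{lem.cyclic}
Let $\tilde O\subset W/Z$ be a finite orbit and $O\subset L$ its image. Then
$\tilde O$ is of genus zero if and only if $O$ is of genus zero and at most
two eigenvalues of~$O$ lie outside~$Z$.
\end{lemma}

\begin{proof}
Let $K\subset k^*$ be the group of scalars preserving~$\tilde O$. The quotient
$K/Z$ acts freely on $\tilde O$, and its orbits are the fibers of
$\tilde O\to O$. Since $N<\infty$, the group $K$ is finite, hence cyclic.
Thus, $S_{\tilde O}\to S_O$ is a connected cyclic covering. The total space of
such a covering is a sphere if and only if the base is a sphere and there are
at most two branch points. (Indeed, a cyclic group acts on a sphere by
rotations, and a covering of a sphere with at most two branch points is
$z\mapsto z^n$.)

The elements $\sigma_1^N$, $Y^2$, $X^3$ act trivially on $W/Z$. Therefore, only
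cycles of length one in~$O$ can be branch points, and such a cycle is a branch
point if and only if its eigenvalue is not in~$Z$.
\end{proof}

Note that, for $N<\infty$, one has $3\mid M$ if and only if $3\mid N$. If
$p\ne2$, then $M$ is odd if and only if $N\equiv2\bmod4$.

\begin{lemma}\label{lem.eigen}
Let $N<\infty$, and consider the eigenvalues in an algebraic closure of~$k$.

\textup{(1)} If $p\ne2$, exactly two of the four eigenvalues of $\sigma_1$ and
$Y$ lie outside~$\gen\xi$. For $M$ even, they are those of~$Y$.

\textup{(2)} If $p\ne3$, the two eigenvalues of $X$ both lie in $\gen\xi$ when
$3\mid N$, and both lie outside $\gen\xi$ otherwise.
\end{lemma}

\begin{proof}
(1) If $M$ is even, $\gen\xi$ contains $-\xi$ and no square root of~$\xi^3$.
If $M$ is odd, it does not contain $-\xi$ and contains exactly one square root
of~$\xi^3$.

(2) The eigenvalues are $\omega^{\pm1}\xi$, where $\ord\omega=3$.
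\end{proof}

\subsection{Transitivity}
The following lemma is the main step of the proof.

\begin{lemma}\label{lem.trans}
Let $\tilde O\subset W/Z$ be an orbit of genus zero. Then its image $O$ is the
whole line~$L$. In particular, $k$ is finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.cyclic}, we have $\chi(S_O)=2$. If $n_1=0$, then
\eqref{eq.Euler} reads $0<m(N-6)=3n_2+4n_3-12$. This forces $n_2=n_3=2$, so
that $p\ne2,3$, and $N=7$ or~$8$. By Lemma~\ref{lem.eigen}, all four
eigenvalues of~$O$ are then outside $\gen\xi$, contrary to
Lemma~\ref{lem.cyclic}. Hence, $n_1>0$, and we can choose a coordinate $z$
on~$L$ such that $\infty\in O$ and $\sigma_1$ acts as $z\mapsto s^{\pm1}z$,
where $s:=-\xi$.

The image of $\Gamma$ in $\mathit{PGL}(2,k)$ acts faithfully on~$O$, as
$|O|\ge3$; hence, it is finite. Let $H$ be the stabilizer of $\infty$ in this
image. It is a group of affine maps containing~$\sigma_1$. The translations
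in~$H$ form a finite additive subgroup $T\subset k$ invariant under the
multiplication by~$s$. If $T\ne0$, then $p>0$ and $T$ is a vector space over
$\F_p[s]=k$. In this case $T=k$ and $O=L$, as stated.

Suppose that $T=0$. Then $H$ embeds in~$k^*$, so it commutes with $\sigma_1$
and consists of dilations $z\mapsto\lambda z$. Its order is $a=bN$ for an
integer~$b$, and it acts freely on the $mN$ points of
$O\sminus\{0,\infty\}$. We claim that \emph{the points
$z_i:=\infty\cdot\sigma_2^i$, $i=1,2,3$, lie in three distinct free
$H$-orbits}.

If $z_i\in\{0,\infty\}$, the stabilizer $\sigma_2^{-i}H\sigma_2^i$ of $z_i$
contains~$H$, and hence equals~$H$. Then $\sigma_2^i$ preserves the fixed
point set $\{0,\infty\}$ of~$H$, and $\sigma_2^{2i}$ fixes~$\infty$. This is
impossible, as the $\sigma_2$-cycle of $\infty$ has length $N>2i$. So, the
three orbits are free.

If $z_i$ and $z_l$ are in the same $H$-orbit, then
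$\sigma_2^l\in H\sigma_2^iH$. Write all matrices in an eigenbasis
of~$\sigma_1$, so that $H$ is diagonal. The function
$\iota(g):=g_{12}g_{21}/\det g$ is then constant on the double cosets of~$H$.
We have $\sigma_2^i=\id+(s^i-1)P$ for a projector~$P$ independent of~$i$, and
$P_{12}P_{21}\ne0$ because $\sigma_2$ fixes neither $0$ nor~$\infty$. Hence,
$\iota(\sigma_2^i)=P_{12}P_{21}(s^i+s^{-i}-2)$ and, for $1\le l<i\le3$,
\[
\iota(\sigma_2^i)-\iota(\sigma_2^l)
 =P_{12}P_{21}\,s^{-i}(s^{i+l}-1)(s^{i-l}-1)\ne0.
\]
This proves the claim. It follows that $m\ge3b$, and so
\[
m(N-6)\ge3(a-6b)\ge3\gcd(a,6),
\]
since $a-6b=b(N-6)$ is a positive multiple of $\gcd(a,6)$.

On the other hand, if $n_2>0$, then $H$ contains a conjugate of~$Y$, and $a$ is
even. Likewise, if $n_3>0$, then $3\mid a$. Thus, for $\gcd(a,6)=1,2,3,6$, the
number $3n_2+4n_3-2$ is at most $-2,4,6,12$, respectively, and
\eqref{eq.Euler} gives
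\[
m(N-6)\le3n_2+4n_3-2\le2\gcd(a,6).
\]
This contradiction shows that $T\ne0$.
\end{proof}

\subsection{The list}\label{s.list}
Assume that $W/Z$ contains an orbit of genus zero. By Lemma~\ref{lem.trans},
its image is $O=L$, so that $n_1=2$ and $q:=|k|=mN+1$. Now
\eqref{eq.Euler} becomes
\begin{equation}\label{eq.list}
m(N-6)=\delta:=3n_2+4n_3-2.
\end{equation}
Thus, $\delta>0$, the number $m$ is a divisor of~$\delta$, and
\[
(q,N)=(6m+\delta+1,\ 6+\delta/m).
\]
All these pairs are written out in Table~\ref{tab.list}.

\begin{table}[ht]
\caption{The solutions of \eqref{eq.list}}\label{tab.list}
\centering
$\begin{array}{crl}
(n_2,n_3)&\delta&\text{Pairs }(q,N)\\ \hline
(1,0)&1&(8,7)\\
(0,1)&2&(9,8),\ [15,7]\\
(2,0)&4&(11,10),\ (17,8),\ (29,7)\\
(1,1)&5&[12,11],\ [36,7]\\
(0,2)&6&(13,12),\ (19,9),\ (25,8),\ (43,7)\\
(2,1)&8&[15,14],\ [21,10],\ [33,8],\ [57,7]\\
(1,2)&9&(16,15),\ [28,9],\ (64,7)\\
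(2,2)&12&(19,18),\ (25,12),\ (31,10),\ (37,9),\ (49,8),\ [85,7]
\end{array}$
\end{table}

In the pairs shown in square brackets, $q$ is not a prime power. The pair
$(64,7)$ is impossible, as $k=\F_8$ for $p=2$ and $N=7$. For $(31,10)$ and
$(49,8)$, we have $n_2=n_3=2$ and $3\nmid N$. By Lemma~\ref{lem.eigen}, four
eigenvalues of $L$ are then outside~$\gen\xi$, contrary to
Lemma~\ref{lem.cyclic}. The thirteen remaining pairs are those of
Table~\ref{tab.main}.

\subsection{End of the proof of Theorem \ref{th.orbits}}\label{s.end}
Conversely, let $(p,N)$ be in Table~\ref{tab.main}. The numbers $n_2$, $n_3$
for the invariant set~$L$ are found from~\eqref{eq.char}. We have $n_3=1,2,0$
for $q\equiv0,1,2\bmod3$, respectively. If $q$ is even, then $n_2=1$. If $q$
is odd, then $n_2=2$ when $\xi$ is a square, that is, when $(q-1)/M$ is even,
and $n_2=0$ otherwise. In each of the thirteen cases, the result is the pair
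$(n_2,n_3)$ heading the line of Table~\ref{tab.list} that contains $(q,N)$.
Hence, \eqref{eq.list} holds, and $\chi(S_L)=2$ by~\eqref{eq.Euler}. It
follows that some component of $S_L$ is a sphere, that is, $L$ contains an
orbit $O$ of genus zero.

Let $\nu(Z)$ be the number of eigenvalues of $L$ outside~$Z$. Then
\emph{$W/Z$ contains an orbit of genus zero if and only if $\nu(Z)\le2$}. The
condition is sufficient by Lemma~\ref{lem.cyclic}, applied to any orbit
over~$O$, and it is necessary by Lemmas \ref{lem.cyclic} and~\ref{lem.trans}.
It remains to find $\nu_1:=\nu(\gen\xi)$ and $\nu_3:=\nu(\gen{\xi^3})$.

\smallskip
\emph{The seven pairs with $3\nmid N$.} Here, $\gen{\xi^3}=\gen\xi$ and
$\nu_3=\nu_1$. For $q=8,9$, we have $\gen\xi=k^*$ and $\nu_1=0$. For
$q=11,17,29$, we have $(n_2,n_3)=(2,0)$, and for $q=25,43$, we have
$(n_2,n_3)=(0,2)$ with $M$ even. In both cases, $\nu_1=2$ by
Lemma~\ref{lem.eigen}.

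\smallskip
\emph{The pairs $(q,N)=(19,18)$, $(25,12)$, $(37,9)$.} Here, $n_2=n_3=2$ and
$3\mid N$. By Lemma~\ref{lem.eigen}, $\nu_1=2$, with no contribution
from~$X$. The product $\xi^2$ of the eigenvalues of~$X$ is not in
$\gen{\xi^3}$; hence, $\nu_3\ge3$.

\smallskip
\emph{The pairs $(q,N)=(16,15)$, $(13,12)$, $(19,9)$.} Here, $\gen\xi=k^*$, so
that $\nu_1=0$, and $\nu_3$ is the number of exponents prime to~$3$ in the
following list of the eigenvalues of~$L$:
\[
\begin{array}{c|ccc|c}
q&\sigma_1&Y&X&\nu_3\\ \hline
16&1,\ \xi&\xi^9&\xi^6,\ \xi^{11}&2\\
13&1,\ \xi^7&\text{none}&\xi^5,\ \xi^9&2\\
19&1,\ \xi^{10}&\text{none}&\xi^7,\ \xi^{13}&3
\end{array}
\]

Thus, $\nu_1\le2$ for all thirteen pairs, and $\nu_3\le2$ precisely for the
nine marked ones.\qed

\subsection{End of the proof of Theorem \ref{th.main}}
Let $\xi$ be a root of $\Delta_{C,p}$ for a non-isotrivial curve~$C$. By
Proposition~\ref{prop.reduction}(1) and Theorem~\ref{th.orbits}, the pair
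$(p,N)$ is in Table~\ref{tab.main}, and its line is marked if $C$ is proper.
By Remark~\ref{rem.table}, this line contains~$\psi_\xi$. Conversely, each
polynomial in a marked line is realized by a proper non-isotrivial curve, by
Theorem~\ref{th.orbits} and Proposition~\ref{prop.reduction}(2).\qed

\begin{thebibliography}{99}

\bibitem{Burau}
W.~Burau, \emph{\"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen},
Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 179--186.

\bibitem{Dd}
A.~Degtyarev, \emph{Dihedral coverings of trigonal curves},
Indiana Univ. Math. J. \textbf{61} (2012), 901--938.

\bibitem{Dbook}
A.~Degtyarev, \emph{Topology of algebraic curves. An approach via dessins
d'enfants}, De Gruyter Stud. Math., vol.~44, De Gruyter, Berlin, 2012.

\bibitem{D1}
A.~Degtyarev, \emph{The Alexander module of a trigonal curve},
Rev. Mat. Iberoam. \textbf{30} (2014), 25--64.

\bibitem{D2}
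A.~Degtyarev, \emph{The Alexander module of a trigonal curve. II},
Singularities in Geometry and Topology 2011, Adv. Stud. Pure Math., vol.~66,
2015, pp.~47--69; arXiv:1202.3896.

\bibitem{Dickson}
L.~E.~Dickson, \emph{Linear groups with an exposition of the Galois field
theory}, Teubner, Leipzig, 1901.

\bibitem{DV}
J.~Duque-Rosero and J.~Voight, \emph{Triangular modular curves of small
genus}, arXiv:2203.08593.

\bibitem{vK}
E.~R.~van Kampen, \emph{On the fundamental group of an algebraic curve},
Amer. J. Math. \textbf{55} (1933), 255--260.

\bibitem{Mac}
A.~M.~Macbeath, \emph{Generators of the linear fractional groups},
Proc. Sympos. Pure Math., vol.~12, Amer. Math. Soc., 1969, pp.~14--32.

\bibitem{U1}
M.~\"U\c{c}er, \emph{On the Alexander invariants of trigonal curves},
Rev. Mat. Complut., doi:10.1007/s13163-020-00381-9; arXiv:2003.05802.

\bibitem{U2}
M.~\"U\c{c}er, \emph{Alexander modules of trigonal curves},
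Ph.D. thesis, Bilkent University, 2021.

\end{thebibliography}

\end{document}
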